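# Best constants in the weighted $L^2$ inequalities for the dyadic square function

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $Q\ge1$ we compute the largest norm of the dyadic square function on $L^2(w)$ over all weights with dyadic characteristic $[w]_{A_2}\le Q$. In particular $\|Sf\|_{L^2(w)}\le 2\sqrt3\,[w]_{A_2}\|f\|_{L^2(w)}$, and $2\sqrt3$ is best possible. We also determine the best constant in the reverse inequality.

## 1. Known and new results

Let $\mathcal D$ be the family of dyadic subintervals of $I_0=[0,1)$, and let $I_\pm$ be the halves of $I\in\mathcal D$. For a real integrable function $f$, let $f_I$ be its average over $I$, and put
$$\Delta_If=\tfrac12(f_{I_+}-f_{I_-}),\qquad (Sf)^2=f_{I_0}^2+\sum_{I\in\mathcal D}(\Delta_If)^2\mathbf 1_I .$$
For a weight $w$ we write $\|f\|_w^2=\int f^2w$, so that
$$\|Sf\|_w^2=w_{I_0}f_{I_0}^2+\sum_{I\in\mathcal D}|I|\,w_I(\Delta_If)^2 .$$
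We use the dyadic characteristic $[w]_{A_r}=\sup_{I\in\mathcal D}w_I\big((w^{-1/(r-1)})_I\big)^{r-1}$. The inequalities below remain true if the supremum is taken over all intervals. The optimality statements refer to the dyadic characteristic.

### Previous results

Hukovic, Treil and Volberg [HTV] proved $\|Sf\|_w\lesssim[w]_{A_2}\|f\|_w$; see also Wittwer [Wit]. Petermichl and Pott [PP] proved $\|f\|_w\lesssim[w]_{A_2}^{1/2}\|Sf\|_w$. Both exponents are optimal. The best explicit constants that I know of are those of Bañuelos and Osękowski [BO1, Theorem 1.1]:
$$\|Sf\|_w^2\le128\,[w]_{A_2}^2\|f\|_w^2,\qquad \|f\|_w^2\le160\,[w]_{A_2}\|Sf\|_w^2,$$
$$\|Sf\|_w^2\le\frac{2r}{2-r}\,[w]_{A_r}\|f\|_w^2\qquad(1<r<2).$$
Other work treats $A_\infty$ refinements and general filtrations [DIPTV, IT], $L^p$ and matrix versions [BO2, CJQW], and the weak type [O]. It concerns orders of growth and does not identify the best constants above.

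### New results

We improve all three inequalities, and the first two become optimal.

**Theorem A.** For $Q\ge1$ put
$$\varepsilon=\sqrt{1-1/Q},\qquad \kappa=1+\frac{\varepsilon^2+\varepsilon\sqrt{\varepsilon^2+8}}2,\qquad U(Q)=\frac{\kappa}{(1-\varepsilon)^2}.$$
Then
$$\max_{[w]_{A_2}\le Q}\|S\|^2_{L^2(w)\to L^2(w)}=U(Q).$$
In particular $\|Sf\|_w^2\le12\,[w]_{A_2}^2\|f\|_w^2$, and $12$ is best possible.

The last assertion follows from the first, because $U(Q)/Q^2=\kappa(1+\varepsilon)^2$ increases to $12$ as $Q\to\infty$.

For the reverse inequality, define for $\tau\ge1$ and $0<\theta\le1$
$$\psi_\tau(\theta)=\int_\theta^1\frac{dy}{(\sqrt\tau-\sqrt{\tau-y})^2}.$$
Call $\tau$ *admissible* if
$$\psi_\tau(\theta_a)\ge\frac{2a^2}{1-a}\quad\text{for all }0<a<1,\qquad\text{where }\theta_a=1-\frac{2a^2}{1+a}.\tag{1}$$

**Theorem B.** There is a least admissible number $\tau_*$, and $C_*=16\tau_*$ satisfies $16<C_*\le16+\frac1{12}$. For $w\in A_2$ and $f\in L^2(w)$,
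$$\|f\|_w^2\le\big(C_*[w]_{A_2}-10\big)\|Sf\|_w^2 .$$
If $L(Q)$ is the least constant such that $\|f\|_w^2\le L(Q)\|Sf\|_w^2$ whenever $[w]_{A_2}\le Q$, then $L(Q)/Q\to C_*$ as $Q\to\infty$. Thus $C_*$ is the smallest number that can replace $160$.

**Proposition C.** For $1<r<2$ we have $\|Sf\|_w^2\le\frac r{2-r}[w]_{A_r}\|f\|_w^2$.

I do not compute $L(Q)$ for each fixed $Q$, and I do not claim that Proposition C is optimal.

As in [HTV, BO1], the proofs use Bellman functions. Two ideas come from the work of Slavin and Vasyunin on BMO [SV]: the reduction to boundary triples in Section 2, and the use of tangents to a slightly enlarged domain in Section 4.

## 2. Reduction to boundary triples

If $[w]_{A_2}=1$, then $w$ is constant and $\|Sf\|_w=\|f\|_w$. So fix $Q>1$ and let
$$\Omega=\{(w,v)\in(0,\infty)^2:1/Q\le wv\le1\},\qquad \Gamma=\{(w,v)\in\Omega: wv=1\}.$$
If $[w]_{A_2}\le Q$ and $v=1/(Qw)$, then $(w_I,v_I)\in\Omega$ for all $I\in\mathcal D$.

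A *triple* consists of points $P_-,P,P_+\in\Omega$ with $P=\frac12(P_++P_-)$. It is a *boundary triple* if $P$ and $P_+$ are distinct points of $\Gamma$. We write
$$\delta F=\tfrac12\big(F(P_+)+F(P_-)\big)-F(P),$$
and we use the same notation when the points carry an additional real coordinate $x$.

After a scaling $(w,v)\mapsto(\lambda w,v/\lambda)$, every boundary triple has the form
$$P=(1,1),\qquad P_+=\Big(1+a,\frac1{1+a}\Big),\qquad P_-=\Big(1-a,\frac{1+2a}{1+a}\Big),\tag{2}$$
with $-\frac12<a<1$. In terms of $k=w_-/w_+$,
$$w_+=\frac2{k+1},\qquad w_-=\frac{2k}{k+1},\qquad w_-v_-=\theta_a=1-\sigma(k),\qquad \sigma(k):=\frac{(k-1)^2}{k+1}.\tag{3}$$

Given any triple, put $P(t)=P+t(P_+-P)$ for $|t|\le1$. The subsets $\{wv\ge1/Q\}$ and $\{wv>1\}$ of the quadrant are convex, so there are two cases.

* The whole segment lies in $\Omega$.
* After interchanging $P_\pm$ if necessary, $P(t)\in\Omega$ exactly for $t\in[-1,t_1]\cup[t_2,1]$, where $0\le t_1<t_2\le1$.

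In the second case put $t_0=2t_1-t_2\in[-1,t_1)$. Then $P(t_0),P(t_1),P(t_2)$ is a boundary triple.

**Lemma 1** (cf. [SV, Section 2]). Let $G$ be continuous and convex on each of $[-1,t_1]$ and $[t_2,1]$. If $t_2<1$, assume also that $G'(t_1-)\le G'(t_2+)$. Then
$$G(1)-2G(0)+G(-1)\ge G(t_2)-2G(t_1)+G(t_0).$$

*Proof.* Let $m=G(0)-G(-1)$ and $\ell=t_2-t_1$. All slopes of $G$ on $[0,t_1]$ and on $[t_2,1]$ are at least $m$. Hence
$$G(1)-G(0)\ge(1-\ell)m+G(t_2)-G(t_1).$$
Since $t_0\ge-1$ and $t_1\ge0$, convexity gives $G(t_1)-G(t_0)\ge\ell m$. Subtract $m$ from the first inequality and apply the second. ∎

## 3. Proof of Theorem A

The number $\kappa\in(1,3)$ solves $\sigma(\kappa)=\varepsilon^2$. Write $U=U(Q)$.

### 3.1. The Bellman function

Put $A=\kappa/(1-\varepsilon)$, so that $A-\kappa=A\varepsilon$. For $0<k\le\kappa$ let
$$\eta(k)=\frac1A-\frac{\sigma(k)}{A-k}=\frac{k\,D(k)}{A(k+1)(A-k)},\qquad D(k)=A(3-k)-(k+1).\tag{4}$$
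Then $\eta(\kappa)=(1-\varepsilon)/A=1/U>0$. Since $D$ is decreasing, $D>0$ on $(0,\kappa]$.

Define $h$ on $[1/Q,1]$ by
$$h\big(1-\sigma(k)\big)=\eta(k),\qquad1\le k\le\kappa .$$
It increases from $1/U$ to $1/A<1$. On $\mathbb R\times\Omega$ define
$$B(x,w,v)=\frac{x^2w}{h(wv)},\qquad\text{so that}\qquad x^2w\le B\le Ux^2w.\tag{5}$$

**Lemma 2.** The function $h$ is $C^1$ on $[1/Q,1]$, with $h'(1)=1/(A-1)$. For $\theta\in[1/Q,1)$ it is smooth and satisfies $h''<0$, $\theta h'-h>0$, and
$$\frac{2h'^2}{-h''}+\frac{h^2}{\theta h'-h}\le1-h.\tag{6}$$

*Proof.* Let $\theta=1-\sigma(k)$ with $1<k\le\kappa$. Put
$$n=k+1\in(2,4),\qquad Z=A-k,\qquad j=\frac{A-1}Z=1+\frac{n-2}Z .$$
Then $\theta=k(4-n)/n$, $d\theta/dk=-(n^2-4)/n^2$ and $dj/dk=j/Z$. From (4) we obtain
$$h=\frac{k\,(2-(n-2)j)}{An},\qquad h'=\frac{nj+2}{(n+2)Z},$$
$$-h''=\frac{2n^3((n+2)j+2)}{(n-2)(n+2)^3Z^2},\qquad \theta h'-h=\frac{k^2((4-n)j+2)}{(n+2)ZA}.$$
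These formulas give every assertion except (6).

Inequality (6) says that $T_1+T_2\le1$, where
$$T_1=\frac{2h'^2}{-h''}=\frac{(n-2)(n+2)(nj+2)^2}{n^3((n+2)j+2)},$$
$$T_2=\frac{\theta hh'}{\theta h'-h}=\frac{(4-n)(2-(n-2)j)(nj+2)}{n^2((4-n)j+2)}.$$
Expanding,
$$1-T_2=\frac{(n-2)\big[n(4-n)j^2+(4-n)(n+2)j+2(n+4)\big]}{n^2((4-n)j+2)}.$$
When $T_1$ is subtracted, the terms in $j^3$ cancel:
$$1-T_1-T_2=\frac{(n-2)\,j^2\,\Pi(1/j)}{n^3((n+2)j+2)((4-n)j+2)},$$
where
$$\Pi(y)=4(n^2+2n-4)y^2+4(n+2)(3n-4)y-n(n^3-8n+16).$$

We claim that $1/j\ge\sqrt n-1$. The left side decreases in $k$ and the right side increases, so it suffices to check $k=\kappa$. There $\kappa-1=\varepsilon\sqrt n$, and
$$\frac1j=\frac{\kappa\varepsilon}{\kappa-1+\varepsilon}=\frac{n-1}{\sqrt n+1}=\sqrt n-1 .$$
Since $\Pi$ increases on $[0,\infty)$,
$$\Pi(1/j)\ge\Pi(\sqrt n-1)=(n-2)\big[n(4-n)(n+2)+4(n-2)+4n^{3/2}\big]\ge0 .\qquad∎$$

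**Lemma 3.** For every triple with midpoint $(w,v)$ and all $x_\pm=x\pm d$,
$$\delta B\ge wd^2.\tag{7}$$

*Proof.* If $P_+=P_-$, this follows from $h<1$. Otherwise let $x(t)=x+td$ and $(w(t),v(t))=P(t)$. Let $W$ be a polynomial with $W''(t)=2w(t)d^2$. Its degree is at most three, so
$$W(t+\ell)-2W(t)+W(t-\ell)=2w(t)(\ell d)^2.\tag{8}$$
Put $G(t)=B(x(t),P(t))-W(t)$ whenever $P(t)\in\Omega$. We must show that $G(1)-2G(0)+G(-1)\ge0$.

*Step 1: $G$ is convex on each interval on which it is defined.* The function $G$ is $C^1$, and $\theta(t)=w(t)v(t)$ equals $1$ at no more than two points. So it suffices to prove $\ddot G\ge0$ where $\theta<1$.

Let $\alpha=\dot w/w$ and $g=h(\theta)/w$. Since $\ddot\theta=2\alpha(\dot\theta-\theta\alpha)$,
$$w\dot g=h'\dot\theta-h\alpha,\qquad -\tfrac12w\ddot g=-\tfrac12h''\dot\theta^2+(\theta h'-h)\alpha^2 .$$
The Cauchy–Schwarz inequality and (6) give $(w\dot g)^2\le(1-h)(-\frac12w\ddot g)$. Now $B=x^2/g$. With $X=x\dot g/g$ we get
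$$\tfrac12\ddot B=\frac{(d-X)^2}g-\frac{x^2\ddot g}{2g^2}\ge w\Big(\frac{(d-X)^2}h+\frac{X^2}{1-h}\Big)\ge wd^2 .$$
This proves Step 1, and it proves (7) when the segment lies in $\Omega$. From now on assume the second case of Section 2.

*Step 2: $G'(t_1-)\le G'(t_2+)$ if $t_2<1$.* Over $\Gamma$ we have
$$\nabla B=\big(2Axw,\ (A-C)x^2,\ -Cx^2w^2\big),\qquad C=\frac{A^2}{A-1}.$$
By scaling, assume that the points at $t_1,t_2$ are $(x_1,1,1)$ and $(x_2,\mu,1/\mu)$. Put $e=x_2-x_1$ and $c=A(\mu-1)/(A-1)$. Then
$$\begin{aligned}
&(t_2-t_1)\big(G'(t_2+)-G'(t_1-)\big)\\
&\quad=(A-1)(1+\mu)e^2+2A(\mu-1)e(x_1+x_2)+C(\mu-1)^2\big(x_2^2+x_1^2/\mu\big)\\
&\quad=(A-1)\big[(e+cx_2)^2+\mu(e+cx_1/\mu)^2\big]\ge0 .
\end{aligned}$$

*Step 3: boundary triples.* By Lemma 1 and (8), it remains to prove (7) for the triple (2)–(3), with arbitrary $x_\pm$. Since $P_-\in\Omega$, we have $\sigma(k)\le\varepsilon^2$, and hence $0<k\le\kappa$.

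We have $h(1-\sigma(k))\le\eta(k)$. For $k\ge1$ this is an equality. For $k<1$, choose $k'\in(1,\kappa]$ with $\sigma(k')=\sigma(k)$; then $\eta(k')\le\eta(k)$ by (4). Therefore, with $D=D(k)>0$,
$$\begin{aligned}
\delta B-wd^2&\ge\frac{A}{k+1}x_+^2+\frac{A(A-k)}Dx_-^2-\frac A4(x_++x_-)^2-\frac14(x_+-x_-)^2\\
&=\frac{\big(Dx_+-(k+1)(A-1)x_-\big)^2}{4(k+1)D}\ge0 .\qquad∎
\end{aligned}$$

### 3.2. The upper bound

Let $[w]_{A_2}\le Q$ and $f\in L^2(w)$. Apply (7) at $(f_I,w_I,v_I)$, multiply by $|I|$, and sum over $|I|>2^{-N}$. By (5),
$$w_{I_0}f_{I_0}^2+\sum_{|I|>2^{-N}}|I|w_I(\Delta_If)^2\le U\sum_{|I|=2^{-N}}|I|w_If_I^2 .$$
The functions $\sum_{|I|=2^{-N}}w_If_I^2\mathbf 1_I$ converge to $f^2w$ almost everywhere. They are uniformly integrable, because $w_If_I^2\le Q\,(f^2w)_I$ by Cauchy–Schwarz. Letting $N\to\infty$ gives $\|Sf\|_w^2\le U\|f\|_w^2$.

### 3.3. An extremal weight

Let $\rho=\sqrt{\kappa+1}\in(\sqrt2,2)$, $1<\lambda<\rho$ and $I_m=[0,2^{-m})$. On $I_m\setminus I_{m+1}$, $m\ge0$, set
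$$w=(2/\rho^2)^m,\qquad f=\lambda^m .$$
Summing geometric series gives
$$w_{I_m}=\frac{\rho^2}{2\kappa}\Big(\frac2{\rho^2}\Big)^m,\qquad (w^{-1})_{I_m}=\frac2{3-\kappa}\Big(\frac{\rho^2}2\Big)^m,\qquad|\Delta_{I_m}f|=\frac{\lambda-1}{2-\lambda}\lambda^m .$$
Thus $w_{I_m}(w^{-1})_{I_m}=1/(1-\sigma(\kappa))=Q$. The weight is constant on every other dyadic interval, so $[w]_{A_2}=Q$.

With $\Lambda=\sum_{m\ge0}(\lambda/\rho)^{2m}$,
$$\|f\|_w^2=\frac\Lambda2,\qquad\|Sf\|_w^2\ge\frac{\rho^2}{2\kappa}\Big(\frac{\lambda-1}{2-\lambda}\Big)^2\Lambda .$$
Let $\lambda\uparrow\rho$. Since $\kappa=\rho^2-1$ and $1-\varepsilon=(2-\rho)(1+\rho)/\rho$, we obtain
$$\|S\|^2_{L^2(w)\to L^2(w)}\ge\frac{\rho^2(\rho-1)^2}{\kappa(2-\rho)^2}=U.$$
This proves Theorem A. ∎

## 4. Proof of Theorem B

For fixed $\tau\ge1$ put $R(\theta)=\big(1-\sqrt{1-\theta/\tau}\big)^{-1}\ge1$ and $R_1=R(1)$. The function $R$ is decreasing, and with $R=R(\theta)$,
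$$\theta=\frac{\tau(2R-1)}{R^2},\qquad\psi_\tau'(\theta)=-\frac{R^2}\tau,\qquad\psi_\tau(\theta)=2\Big(R-R_1-\log\frac R{R_1}\Big).\tag{9}$$
We shall also use the following expansion: if $w_\pm=w(1\pm a)$, then
$$\delta(2w\log w)=w\sum_{m\ge1}\frac{a^{2m}}{m(2m-1)}.\tag{10}$$

### 4.1. The number $\tau_*$

Let $E_\tau(a)=\psi_\tau(\theta_a)-2a^2/(1-a)$, so that $E_\tau(0)=0$. For $0<a<1$, (9) shows that $E_\tau'(a)$ has the sign of $2R(\theta_a)-1-\theta_az$, where
$$z=\frac{(2-a)(1+a)^2}{(2+a)(1-a)^2}.$$
Here $\theta_az>1$, and $R^2/(2R-1)$ increases for $R\ge1$. By the first identity in (9), $E_\tau'(a)$ therefore has the sign of $\tau-T(a)$, where
$$T(a)=\frac{(1+\theta_az)^2}{4z}=1+\frac{a^2(1-2a-3a^2+a^4)}{(1+a)^2(4-a^2)}.$$

Since $T(a)>1$ for small $a>0$, the value $\tau=1$ is not admissible. For $a\ge\frac12$ we have $T(a)<1$. For $a\le\frac12$ we have
$$1-2a-3a^2+a^4\le1-2a-2a^2\le(1+a)\big(1-\tfrac83a\big),\qquad (1+a)(4-a^2)\ge4 .$$
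Hence $T-1\le\frac14\max_{a\ge0}a^2(1-\frac83a)=\frac1{192}$, and $1+\frac1{192}$ is admissible. The set of admissible numbers is closed. So $\tau_*$ exists and $1<\tau_*\le1+\frac1{192}$.

### 4.2. Buckley's sum

For a weight $w$ put
$$a_I=\frac{\Delta_Iw}{w_I},\qquad M_I=\frac1{|I|w_I}\sum_{J\in\mathcal D,\ J\subseteq I}|J|\,w_Ja_J^2 .$$
These sums were studied by Buckley [Bu], and Wittwer [Wit] proved that $M_I\lesssim[w]_{A_2}$. We need a precise form of that bound.

**Lemma 4.** Let $\tau=\tau_*$ and $R_Q=R(1/Q)$. If $[w]_{A_2}\le Q$, then $M_I\le2(R_Q-1-\log R_Q)$ for all $I\in\mathcal D$.

*Proof.* Let $F(w,v)=w\psi_\tau(wv)$. By (9) and $R_1-\log R_1\ge1$, we have $0\le F\le2(R_Q-1-\log R_Q)\,w$ on $\Omega$. By telescoping, it suffices to prove that for every triple
$$\delta F\ge wa^2,\qquad\text{where }w_\pm=w(1\pm a).\tag{11}$$

Put $\Phi=F-2w\log w$ and $u=wR(wv)$. These functions are smooth on $\Omega$ because $\tau>1$. By (9),
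$$\Phi_w=-2\log u+\text{const},\qquad\Phi_v=-u^2/\tau .$$
So the Hessian of $\Phi$ has rank at most one. Since $\Phi_{vv}=w^3\psi_\tau''>0$, the Hessian is positive semidefinite. Thus $\Phi$ is convex on every segment contained in $\Omega$.

Two points of $\Gamma$ may be scaled to $P_1=(1,1)$ and $P_2=(\mu,1/\mu)$; this changes $\Phi$ only by a positive factor and a linear term. Then
$$\big(\nabla\Phi(P_2)-\nabla\Phi(P_1)\big)\cdot(P_2-P_1)=(\mu-1)\Big[\frac{R_1^2}\tau\Big(\mu-\frac1\mu\Big)-2\log\mu\Big]\ge0,$$
because $R_1^2/\tau=2R_1-1\ge1$ and $|\mu-1/\mu|\ge2|\log\mu|$. Hence Lemma 1 applies to $G(t)=\Phi(P(t))$.

By (10),
$$\delta F-wa^2=\delta\Phi+\frac{|w_+-w_-|}2\sum_{m\ge2}\frac{|a|^{2m-1}}{m(2m-1)}.$$
If the segment lies in $\Omega$, both terms on the right are nonnegative. Otherwise replace the triple by $P(t_0),P(t_1),P(t_2)$. The first term does not increase, by Lemma 1. Neither does the second, since $|w_+-w_-|$ and $|a|=|w_+-w_-|/(w_++w_-)$ cannot increase when the segment is shortened.

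So it suffices to consider the triple (2), for which (11) reads $\psi_\tau(\theta_a)\ge2a^2/(1-a)$. For $a>0$ this is (1). For $a<0$, apply (1) to the number $a'\in(0,1)$ with $\theta_{a'}=\theta_a$, and note that
$$\frac{2a^2}{1-a}=(1-\theta_a)\frac{1+a}{1-a}\le(1-\theta_{a'})\frac{1+a'}{1-a'}=\frac{2a'^2}{1-a'}.\qquad∎$$

### 4.3. From Buckley's sum to the square function

**Lemma 5.** Let $R>1$, and suppose that $M_I\le2(R-1-\log R)$ for all $I\in\mathcal D$. Then $\|f\|_w^2\le(8R-6)\|Sf\|_w^2$ for every integrable $f$.

*Proof.* Put $L=8R-6$. For $1\le p\le2-1/R$ define
$$\chi(p)=2\int_1^p\big(R-1-\log(R(2-y))\big)\,dy .$$
Then $0<\chi'\le2(R-1)$ and $\chi(2-1/R)=2(R-1-\log R)$. So we may define $p_I=\chi^{-1}(M_I)\in[1,2)$.

Fix $I$, and write $a=a_I$, $p=p_I$ and $p_\pm=p_{I_\pm}$. Let $\mathbf E$ denote the average over the two signs with probabilities $(1\pm a)/2$. The definition of $M_I$ gives $\chi(p)=a^2+\mathbf E\chi(p_\pm)$. Put
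$$\bar p=\mathbf Ep_\pm,\qquad e=\tfrac12(1-a^2)(p_+-p_-),\qquad\text{so that}\quad\mathbf E|p_\pm-\bar p|=|e| .$$

The function $\chi(p)$ differs from $2(2-p)\log(2-p)$ by an affine function. Pinsker's inequality states that $\mathbf E\,Y\log Y\ge\frac12(\mathbf E|Y-1|)^2$ whenever $Y\ge0$ and $\mathbf EY=1$. Applied to $Y=(2-p_\pm)/(2-\bar p)$, it gives $\mathbf E\chi(p_\pm)-\chi(\bar p)\ge e^2/(2-\bar p)$. Hence $p\ge\bar p$, and
$$a^2+\frac{e^2}{2-\bar p}\le\chi(p)-\chi(\bar p)\le2(R-1)(p-\bar p).$$
By Cauchy–Schwarz and $\bar p^2+2-\bar p\le4$,
$$(a\bar p+e)^2\le8(R-1)(p-\bar p)\le(L-\bar p)(p-\bar p).$$
Therefore, for all real $x$ and $d$,
$$\mathbf E\big[p_\pm(x\pm d)^2\big]=\bar p(x^2+d^2)+2(a\bar p+e)xd\le px^2+Ld^2 .$$

Take $x=f_I$ and $d=\Delta_If$, multiply by $|I|w_I$, and sum over $|I|>2^{-N}$. Since $1\le p_I\le L$, we get
$$\sum_{|I|=2^{-N}}|I|w_If_I^2\le L\|Sf\|_w^2 .$$
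Fatou's lemma completes the proof. ∎

For $\tau=\tau_*$ we have $R_Q=\tau Q+\sqrt{\tau Q(\tau Q-1)}\le2\tau Q-\frac12$. Lemmas 4 and 5 now give
$$L(Q)\le8R_Q-6\le C_*Q-10 .$$

### 4.4. Sharpness

Fix $\tau\in(1,\tau_*)$. We show that $\liminf_{Q\to\infty}L(Q)/Q\ge16\tau$.

Since $\tau$ is not admissible, (1) fails for some $a\in(0,1)$. Put $R_a=R(\theta_a)$. By (9), the failure means that
$$a^2+(1-a)\log(R_a/R_1)>(1-a)(R_a-R_1).\tag{12}$$
Let $Q>1/\theta_a$, $R_Q=R(1/Q)$ and $u=(1-a)R_a$. The points
$$\big(us,\ \tau(2-s)/u\big),\qquad1/R_Q\le s\le1/R_1,$$
form a segment contained in $\Omega$. It joins a point $X$ of $\{wv=1/Q\}$ to a point $Y$ of $\Gamma$. At $s=1/R_a$ it passes through the point $P_-$ of (2).

**The weight.** Fix $\zeta>0$. A *block* is the following martingale, driven by fair coin tosses. Start at $(1,1)$ and move to one of the points $P_\pm$ of (2). At $P_+$ the block ends. From $P_-$, perform a symmetric random walk on $[X,Y]$ until an endpoint is reached. The step size, measured in the first coordinate, is the smaller of $\zeta$ and the distance to the nearer endpoint. A block is bounded and ends almost surely.

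If the block ends at $X$, stop. Otherwise it ends on $\Gamma$, and we restart there with a scaled copy of the block. Continue in this way. The number $N$ of restarts is almost surely finite. Using binary digits as the coin tosses, we obtain a dyadic martingale in $\Omega$ whose terminal value $(w,v)$ satisfies $wv=1/Q$.

Let $\nu=\int_{\{N=0\}}w\in(0,1)$. By scaling, $\int_{\{N=m\}}w=\nu(1-\nu)^m$, so $\int w=1$. In the same way $\int v=1$. A nonnegative martingale whose limit has the initial mean consists of the conditional expectations of that limit. Thus our martingale is $(w_I,v_I)$, and $[w]_{A_2}\le Q$.

Let $\Sigma=\sum|I|(\Delta_Iw)^2/w_I$, summed over the intervals at which the first block makes a step. We claim that
$$L(Q)\ge4\Sigma/\nu.\tag{13}$$

**Proof of (13).** Every $g\in L^2(w^{-1})$ satisfies
$$\sum_{I\in\mathcal D}|I|\frac{(\Delta_Ig)^2}{w_I}\le L(Q)\int\frac{g^2}w.\tag{14}$$
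Indeed, let $s$ be a finite partial sum of the left side, and let $f=\sum(\Delta_Ig/w_I)(\mathbf 1_{I_+}-\mathbf 1_{I_-})$ over the same intervals. Then
$$s=\|Sf\|_w^2=\int fg\le\sqrt{L(Q)s}\;\|g\|_{1/w},$$
which gives (14).

Take $g=\lambda^Nw$ with $1<\lambda<(1-\nu)^{-1/2}$. Put
$$\Lambda=\sum_{m\ge0}\lambda^{2m}(1-\nu)^m,\qquad c=\int g=\frac\nu{1-\lambda(1-\nu)}>1 .$$
Then $\int g^2/w=\nu\Lambda$.

Let $b=w\mathbf 1_{\{N=0\}}$. Throughout the first block, self-similarity gives
$$g_I=c\lambda\,w_I-(c\lambda-1)\,b_I .$$
Also $\Delta_Ib\cdot\Delta_Iw\le0$ at every step of this block. At the first step this holds because $b_I=0$ at $P_+$. During the walk it holds because $b_I$ is a decreasing affine function of $w_I$. Hence $|\Delta_Ig|\ge c\lambda|\Delta_Iw|$, and the first block contributes at least $c^2\lambda^2\Sigma$ to the left side of (14).

The blocks that follow exactly $m$ restarts contribute, in total, $\lambda^{2m}(1-\nu)^m$ times as much as the first. So (14) gives $L(Q)\ge c^2\lambda^2\Sigma/\nu$. As $\lambda\uparrow(1-\nu)^{-1/2}$, we have $c\lambda\to1+(1-\nu)^{-1/2}>2$. This proves (13).

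**The limit.** The walk from $P_-$ ends at $X$ with probability
$$\pi=\frac{1/R_1-1/R_a}{1/R_1-1/R_Q},\qquad\text{and}\qquad\nu=\frac{\pi u}{2R_Q}.$$
Neither number depends on $\zeta$. The relative steps of $w$ during the walk are at most $\zeta R_Q/u$. So by (10), as $\zeta\to0$,
$$\Sigma\to\Sigma_Q:=a^2+\pi\frac u{R_Q}\log\frac u{R_Q}+(1-\pi)\frac u{R_1}\log\frac u{R_1}-\frac u{R_a}\log\frac u{R_a}.$$
Thus $L(Q)\ge4\Sigma_Q/\nu$.

Now let $Q\to\infty$. Then $R_Q\sim2\tau Q$ and $\pi\to1-R_1/R_a$, so
$$Q\nu\to\frac{(1-a)(R_a-R_1)}{4\tau},\qquad\Sigma_Q\to a^2+(1-a)\log\frac{R_a}{R_1}.$$
By (12), $\liminf L(Q)/Q\ge16\tau$. Letting $\tau\uparrow\tau_*$ completes the proof of Theorem B. ∎

## 5. Proof of Proposition C

We use the function $H(x,s)=x^2s^{-\gamma}$, $\gamma=r-1$, from [BO1], where the constant $r/(2-r)$ is obtained for continuous martingales. The additional observation is that the dyadic case needs no enlargement of the domain.

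Along a segment $(x(t),s(t))$, $|t|\le1$, in the half-plane $s>0$, put $d=\dot x$ and $y=x\dot s/s$. Then
$$\tfrac12\ddot H=s^{-\gamma}\Big(d^2-2\gamma dy+\frac{\gamma(\gamma+1)}2y^2\Big)\ge\frac{2-r}r\,s^{-\gamma}d^2 .$$
Since $s^{-\gamma}$ is convex, Jensen's inequality gives
$$\delta H=\int_{-1}^1(1-|t|)\,\tfrac12\ddot H\,dt\ge\frac{2-r}r\,s(0)^{-\gamma}d^2 .$$

Apply this at $(f_I,s_I)$, where $s=w^{-1/\gamma}$. We have $s_I^{-\gamma}\ge w_I/[w]_{A_r}$. By Cauchy–Schwarz and Jensen,
$$H(f_I,s_I)\le(f^2w)_I\,(w^{-1})_I\,s_I^{-\gamma}\le(f^2w)_I .$$
Telescoping, and using $(2-r)/r\le1$ for the term at $I_0$, we obtain
$$\frac{2-r}{r\,[w]_{A_r}}\|Sf\|_w^2\le\|f\|_w^2 .\qquad∎$$

## References

[BO1] R. Bañuelos and A. Osękowski, *Weighted $L^2$ inequalities for square functions*, Trans. Amer. Math. Soc. 370 (2018), 2391–2422; arXiv:1603.07618.

[BO2] R. Bañuelos and A. Osękowski, *Weighted square function estimates*, arXiv:1711.08754.

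[Bu] S. M. Buckley, *Summation conditions on weights*, Michigan Math. J. 40 (1993), 153–170.

[CJQW] W. Chen, Y. Jiao, X. Quan and L. Wu, *Sharp weighted norm estimates for martingale square functions*, arXiv:2605.09372.

[DIPTV] K. Domelevo, P. Ivanisvili, S. Petermichl, S. Treil and A. Volberg, *On the failure of lower square function estimates in the non-homogeneous weighted setting*, arXiv:1705.08376.

[HTV] S. Hukovic, S. Treil and A. Volberg, *The Bellman functions and sharp weighted inequalities for square functions*, Oper. Theory Adv. Appl. 113 (2000), 97–113.

[IT] P. Ivanisvili and S. Treil, *Superexponential estimates and weighted lower bounds for the square function*, arXiv:1711.07084.

[O] A. Osękowski, *On the weighted weak-type constant for the dyadic square function*, arXiv:2609.14430.

[PP] S. Petermichl and S. Pott, *An estimate for weighted Hilbert transform via square functions*, Trans. Amer. Math. Soc. 354 (2002), 1699–1703.

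[SV] L. Slavin and V. Vasyunin, *Inequalities for BMO on $\alpha$-trees*, arXiv:1501.00097.

[Wit] J. Wittwer, *A sharp estimate on the norm of the martingale transform*, Math. Res. Lett. 7 (2000), 1–12.
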